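# Sharp Limits on Strong Optomechanical Coupling in Multi-Membrane Cavities with Absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maximize the ratio $g/\kappa$ of single-photon coupling to cavity decay rate over all positions of any number of weakly absorbing membranes in a Fabry–Pérot cavity. For a prescribed mechanical mode we solve the problem exactly, in closed form for the relative motion of two membranes. For the collective coupling we prove an upper limit valid for every array, together with a refinement for $N$ membranes. Both are asymptotically attained when the absorption at a field node is small compared with that at an antinode, as it is for thin membranes. The optimal long array is aperiodic, and its field envelope is a tractrix. For slabs of permittivity $n^2+i\epsilon''$, thickness at least $d$ and zero-point motion $x$ at thickness $d$, the limit is $(27/64)^{1/4}(n^2-1)^{3/2}kx/\epsilon''$, unless the mirror transmission is below a small explicit threshold. It exceeds the value reached by the configuration previously identified as optimal by the factor $1.61/\sqrt{kd}$, which is unbounded as $d\to0$.

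## I. Introduction

Photon blockade and non-Gaussian mechanical steady states require a single-photon coupling $g$ comparable to the cavity decay rate $\kappa$ [1,2]. One route to this regime is to place several membranes in one cavity. Xuereb, Genes and Dantan showed that a periodic array at a transmission point enhances the coupling to a collective mode and narrows the cavity line [3,4]. Li, Xuereb, Malossi and Vitali studied two lossless membranes a distance $q$ apart in a cavity of length $L$ [5]. They found that $g$ can be raised by a factor of up to $L/2q$, and assigned the same factor to $g/\kappa$. Arrays with defects and with thick membranes have since been analyzed [6,7], and two-membrane devices have been realized [8–10].

The closest earlier work is that of Newsom *et al.* [11]. They expressed each coupling through the intensity difference across the membrane, and arranged the array so that every membrane has its largest possible intensity ratio. The collective coupling then grows exponentially with the number of membranes until it saturates. They also computed the absorption in this configuration and concluded that it limits $g/\kappa$ for a given material. Optical loss is indeed the main obstacle identified in experiments [9].

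However, a configuration designed for large $g$ need not maximize $g/\kappa$, because a membrane near a field node absorbs very little [12]. Keeping the absorber near the nodes is also how dielectric mirrors surpass Koppelmann's reflectance limit [13,14]. To our knowledge, the maximum of $g/\kappa$ over all arrangements has not been determined. Here we find it exactly for any prescribed mechanical mode, and with a sharp asymptotic constant for the collective coupling. We also give a simple array that, for thin membranes of any reflectivity, comes within about 7% of the limit.

In Sec. II we parametrize all cavity modes and derive $g$ and $\kappa$. In Sec. III we solve the optimization problem, construct the optimal arrays and specialize to dielectric slabs. Sec. IV contains our conclusions.

## II. Cavity resonances

We use the plane-wave model of Ref. [5], with $N$ membranes at $q_1<\dots<q_N$. The end mirrors have power transmissions $T_{\rm L},T_{\rm R}>0$, which include their own losses. Each membrane is symmetric about its midplane, but the membranes may differ from one another. The wavelength $\lambda=2\pi/k$ is fixed, and all positions are free, including those of the mirrors.

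As in Ref. [11], losses are treated to first order. The lossless spectrum is nondegenerate, so for each arrangement this becomes exact when all losses are scaled to zero by a common factor. All other limits below are taken after this one.

A lossless mode is a real solution of $E''+k^2\epsilon(z)E=0$ that vanishes at the mirrors. Let $I_j$ be its squared amplitude in gap $j=0,\dots,N$. Near membrane $j$ it is a combination, with real coefficients $e_j$ and $o_j$, of an even and an odd solution. Outside the membrane these read
$$\cos(k|y|+\alpha_j),\qquad {\rm sgn}(y)\sin(k|y|+\alpha_j'),\qquad y=z-q_j .$$
The reflection coefficient is $(e^{2i\alpha_j}-e^{2i\alpha_j'})/2$. With a suitable sign for the odd solution, its modulus is $r_j=\sin(\alpha_j'-\alpha_j)<1$. Adding the two solutions on each side gives
$$I_{j-1}=e_j^2+o_j^2-2r_je_jo_j,\qquad I_j=e_j^2+o_j^2+2r_je_jo_j . \tag{1}$$
Equivalently,
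$$M_j\equiv\tfrac12(I_{j-1}+I_j)=e_j^2+o_j^2,\qquad \Delta I_j\equiv I_j-I_{j-1}=4r_je_jo_j . \tag{2}$$

Conversely, every sequence of nonzero pairs $(e_j,o_j)$ compatible with Eq. (1) is realized by a cavity mode. On the right ($+$) and left ($-$) of membrane $j$ the field is proportional to $\cos(k|y|+\varphi_j^\pm)$, where $\varphi_j^\pm=\arg(e_je^{i\alpha_j}\mp io_je^{i\alpha'_j})$. The two waves in a gap have equal amplitudes by Eq. (1). They coincide up to a sign if
$$k(q_{j+1}-q_j)+\varphi_j^++\varphi_{j+1}^-\equiv0 \pmod \pi , \tag{3}$$
and the sign can be absorbed in $(e_{j+1},o_{j+1})$. The mirrors are then placed at nodes. Each gap is fixed only modulo $\lambda/2$, so a minimum spacing imposes no restriction.

### A. Derivation of the coupling and of the decay rate

Let $P(z)=\epsilon E^2+E'^2/k^2$, which equals $I_j$ in gap $j$, and let $W=\int P\,dz=2\int\epsilon E^2dz$. First-order perturbation theory gives $\delta\omega/\omega=-W^{-1}\int\delta\epsilon\,E^2dz$. A displacement of membrane $j$ produces $\delta\epsilon=-\epsilon'\delta q_j$ on that membrane, and $P'=\epsilon'E^2$. We thus recover the formula of Ref. [11],
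$$g_j=x_j\frac{\partial\omega}{\partial q_j}=\frac{\omega x_j\,\Delta I_j}{W}, \tag{4}$$
where $x_j$ is the zero-point motion of membrane $j$.

Let $a_j>0$ and $b_j\ge0$ be the fractions of incident power that membrane $j$ absorbs under even and odd illumination from both sides. By parity there is no cross term. Per unit area, the stored energy is $\epsilon_0W/4$, the left mirror loses the power $\epsilon_0cT_{\rm L}I_0/8$, and membrane $j$ absorbs $\epsilon_0c(a_je_j^2+b_jo_j^2)/4$. The energy decay rate, which is twice the rate used in Ref. [5], is therefore $\kappa=c\Lambda/W$, with
$$\Lambda=p_{\rm L}I_0+p_{\rm R}I_N+\sum_{j=1}^N(a_je_j^2+b_jo_j^2),\qquad p_{\rm L,R}=\tfrac12T_{\rm L,R}. \tag{5}$$
The quantity $W$, and with it every length, cancels from the ratio
$$\frac{g_j}{\kappa}=\frac{kx_j\,\Delta I_j}{\Lambda}. \tag{6}$$
Optimizing over positions is thus the same as optimizing Eq. (6) over the sequences allowed by Eq. (1).

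For identical membranes we drop the index and define
$$\delta=\sqrt{b/a}.$$
A thin membrane has $\delta\ll1$, because the odd solution nearly vanishes inside it.

## III. Strong optomechanical coupling

We first prescribe a mechanical mode in which membrane $j$ has zero-point displacement $w_j$, so that $g_w/\kappa=k\sum_jw_j\Delta I_j/\Lambda$. We assume that some $w_jr_j\ne0$. Then $g_w/\kappa\le k/\mu$ holds for all arrangements exactly when
$$F_\mu=\Lambda-\mu\sum_jw_j\Delta I_j$$
is never negative.

Collect the terms of $F_\mu$ that belong to the left mirror and to the first $j$ membranes. By homogeneity, their minimum at given $I_j$ has the form $p_jI_j$. We have $p_0=p_{\rm L}$ and
$$p_j=\min_{(e,o)\neq0}\frac{p_{j-1}(e^2+o^2-2r_jeo)+a_je^2+b_jo^2-4\mu w_jr_jeo}{e^2+o^2+2r_jeo}.$$
The denominator is positive definite, so this is a $2\times2$ generalized eigenvalue problem. Hence $p_j$ is the smaller root of
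$$(p_{j-1}-p_j+a_j)(p_{j-1}-p_j+b_j)=r_j^2\,(p_{j-1}+p_j+2\mu w_j)^2 . \tag{7}$$

The minimum of $F_\mu$ at $I_N=1$ is $p_N(\mu)+p_{\rm R}$. As a minimum of affine functions it is concave in $\mu$. It is positive at $\mu=0$ and negative for large $\mu$, so it has a unique positive zero $\mu_*$. Therefore
$$\max\,g_w/\kappa=k/\mu_*,\qquad p_N(\mu_*)+p_{\rm R}=0 . \tag{8}$$
The minimizing pairs $(e_j,o_j)$ give the optimal positions through Eq. (3). This solution holds for any $N$ and for unequal membranes and mirrors.

For the setting of Ref. [5] there is a closed form. Take two identical membranes, equal mirrors with $p=T/2$, and the relative mode $w=(x,-x)/\sqrt2$. The left half of the system contributes to $\Lambda$ the amount
$$(p+a)e_1^2+(p+b)o_1^2-2rp\,e_1o_1\ \ge\ \frac{\sqrt{(p+a)(p+b)}-rp}{2r}\,(I_1-I_0).$$
The right half obeys the mirror-image inequality. Both become equalities for $e_1/o_1=-e_2/o_2=\sqrt{(p+b)/(p+a)}$, so
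$$\max\frac{g_w}{\kappa}=\frac{\sqrt2\,kxr}{\sqrt{(p+a)(p+b)}-rp}. \tag{9}$$

Without absorption, each membrane has $1/(1-r)$ times the best single-membrane ratio $2kxr/T$. The cap $L/2q$ applies to $g$ but not to $g/\kappa$, because of the line narrowing found in Ref. [4]. With absorption, Eq. (9) stays below $\sqrt2\,kxr/\sqrt{ab}$ however good the mirrors are.

### A. Upper limit on the collective coupling

When the membranes have equal mechanical frequencies, the field couples to a single collective mode with strength $g_c=(\sum_jg_j^2)^{1/2}$ [3,11]. The shape of this mode depends on the positions and is part of the optimization.

Let $B$ and $p_*>0$ be any numbers such that, for all $j$,
$$x_j^2r_j^2\le Ba_j,\qquad 2r_jp_*\le\sqrt{a_jb_j}. \tag{10}$$
Define $h(\tau)=\tau-\tau^3/3$ for $\tau\le1$ and $h(\tau)=2/3$ for $\tau\ge1$. We show that, **for any number of membranes at any positions,**
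$$\boxed{\ \frac{g_c}{\kappa}\le2k\sqrt{\frac{B}{p_*\,[\,h(p_{\rm L}/p_*)+h(p_{\rm R}/p_*)\,]}}\ } \tag{11}$$

Normalize the mode so that $\max_jI_j=1$, and let $S=\sum_ja_je_j^2o_j^2$. Equations (2), (6) and (10) give
$$g_c/\kappa\le4k\sqrt{BS}/\Lambda. \tag{12}$$
Since $o_j^2\le M_j\le1$, the contribution of membrane $j$ to $\Lambda-S$ satisfies
$$\begin{aligned}a_je_j^2(1-o_j^2)+b_jo_j^2&\ge2\sqrt{a_jb_j}\,|e_jo_j|\sqrt{1-o_j^2}\\&\ge p_*|\Delta I_j|\sqrt{1-M_j}\ \ge\ p_*\Big|\int_{I_{j-1}}^{I_j}\sqrt{1-I}\,dI\Big| .\end{aligned}\tag{13}$$
The last step uses the concavity of $\sqrt{1-I}$, whose mean over an interval is at most its midpoint value.

We sum Eq. (13) from the left mirror up to a gap with $I_j=1$, and add the mirror term. The result is at least
$$p_{\rm L}I_0+\tfrac23p_*(1-I_0)^{3/2}\ \ge\ p_*h(p_{\rm L}/p_*).$$
Here the minimum over $I_0\in[0,1]$ lies at $I_0=\max\{0,1-p_{\rm L}^2/p_*^2\}$. The right side of the array is treated in the same way. Thus $\Lambda-S\ge C$, where $C=p_*[h(p_{\rm L}/p_*)+h(p_{\rm R}/p_*)]$. It follows that $\Lambda\ge S+C\ge2\sqrt{SC}$, and Eq. (12) gives Eq. (11). The telescoping step is a discrete version of Bogomolny's argument for kink energies [15].

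For identical membranes we take $B=x^2r^2/a$ and $p_*=a\delta/2r$. If both mirrors have $T\ge2p_*$, Eq. (11) becomes
$$\frac{g_c}{\kappa}\le\frac{kx}{a}\sqrt{\frac{6r^3}{\delta}} . \tag{14}$$
The limit is then independent of the mirrors.

### B. A simple array close to the limit

From here to the end of Sec. III D, the membranes are identical and the mirrors are equal. Let $N$ be even, and choose $e_j/o_j=\theta>0$ in the left half and $-\theta$ in the right half. By Eq. (3), this is a uniformly spaced array with a different central gap. Set
$$\rho=\frac{2r\theta}{1+\theta^2},\qquad \gamma=\frac{1+\rho}{1-\rho},\qquad Y=\gamma^{N/2},\qquad\sigma=\frac{a\theta^2+b}{4r\theta}.$$
The intensity grows by the factor $\gamma$ at each membrane, from $1$ at the mirrors to $Y$ at the center. Each membrane contributes $\sigma|\Delta I_j|$ to $\Lambda$. Summing the geometric series gives
$$\frac{g_c}{\kappa}=\frac{kx\sqrt{2\rho\,(Y^2-1)}}{2\,[\,p+\sigma(Y-1)\,]}\ \xrightarrow[N\to\infty]{}\ \frac{4kx}{a}\,\frac{(r\theta)^{3/2}}{(\theta^2+\delta^2)\sqrt{1+\theta^2}} . \tag{15}$$

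The centered configuration of Ref. [11] has the extremal ratio $\gamma=(1+r)/(1-r)$, which corresponds to $\theta=1$. The ratio in Eq. (15) increases with $Y$ whenever $p\ge\sigma$. For $T\ge(a+b)/2r$, the supremum of that configuration over $N$ is therefore
$$\Big(\frac{g_c}{\kappa}\Big)_{\theta=1}=\frac{kx\sqrt{8r^3}}{a+b}. \tag{16}$$
The limit (14) is larger by the factor $(1+\delta^2)\sqrt{3/4\delta}$.

Most of this gain is obtained just by choosing $\theta=\sqrt3\,\delta$. The limiting value in Eq. (15) is then the fraction
$$\frac{3^{3/4}}{\sqrt{6(1+3\delta^2)}}=\frac{0.930\ldots}{\sqrt{1+3\delta^2}} \tag{17}$$
of the bound (14). This brackets the true optimum for every $r$ and $\delta$, with no asymptotic approximation.

### C. Effects of the number of membranes

Assume $a>b$ and write $\bar a=a-b$. Normalize again to $\max_jI_j=1$. Let $u(s)$, $0\le s\le N$, interpolate the amplitudes $u_j=\sqrt{I_j}$ linearly. On cell $j$, put $\Delta u=u_j-u_{j-1}$ and $\bar u=(u_j+u_{j-1})/2$.

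By Eq. (1), $u_j$ and $u_{j-1}$ are the moduli of $o_j+e_j(\pm r+i\sqrt{1-r^2})$. The triangle inequality gives $|\Delta u|\le2r|e_j|$. We also have $e_j^2+o_j^2=\bar u^2+\Delta u^2/4$ and $e_jo_j=\bar u\,\Delta u/2r$, while $\int_{\rm cell}u^2ds=\bar u^2+\Delta u^2/12$. Hence
$$ae_j^2+bo_j^2\ge\int_{\rm cell}\Big(\frac{\bar a\,u'^2}{4r^2}+bu^2\Big)ds,\qquad e_j^2o_j^2\le\int_{\rm cell}\frac{u^2u'^2}{4r^2}\,ds .$$
Let $\bar S=\bar a\sum_je_j^2o_j^2$. For every $\xi\ge0$,
$$\begin{aligned}\Lambda-\bar S+\xi N&\ge p(u_0^2+u_N^2)+\int_0^N\Big[\frac{\bar a(1-u^2)u'^2}{4r^2}+bu^2+\xi\Big]ds\\&\ge p(u_0^2+u_N^2)+\frac{\sqrt{\bar a}}{r}\int_0^N|u'|\sqrt{(1-u^2)(bu^2+\xi)}\,ds .\end{aligned}$$
Since $u$ reaches the value $1$, we obtain $\Lambda-\bar S\ge C_N$, where
$$C_N=\sup_{\xi\ge0}\Big\{2\min_{0\le v\le1}\Big[pv^2+\frac{\sqrt{\bar a}}{r}\int_v^1\!\sqrt{(1-u^2)(bu^2+\xi)}\,du\Big]-\xi N\Big\}. \tag{18}$$
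Now $g_c/\kappa=4kxr\sqrt{\bar S/\bar a}\,/\Lambda$ and $\Lambda\ge2\sqrt{\bar SC_N}$. Moreover, $C_N$ is nonincreasing in $N$. Thus **every array of at most $N$ membranes obeys**
$$\boxed{\ \frac{g_c}{\kappa}\le\frac{2kxr}{\sqrt{\bar a\,C_N}}\ } \tag{19}$$

For $b>0$ it is convenient to use the scaled variables
$$\bar p=\frac{\sqrt{\bar ab}}{2r},\qquad\tau=\frac p{\bar p},\qquad X=2rN\sqrt{\frac b{\bar a}},\qquad\nu=\frac\xi b .$$
Then $C_N=\bar p\,H(X,\tau)$, with
$$H=\sup_{\nu\ge0}\,[G(\nu)-\nu X],\qquad G(\nu)=2\min_v\Big[\tau v^2+2\int_v^1f\,du\Big],\qquad f=\sqrt{(1-u^2)(u^2+\nu)}. \tag{20}$$
We have $G(0)=2h(\tau)$. The inequality $\sqrt{u^2+\nu}\le u+\sqrt\nu$ gives $G(\nu)\le G(0)+\pi\sqrt\nu$. Consequently
$$2h(\tau)\le H(X,\tau)\le2h(\tau)+\frac{\pi^2}{4X}. \tag{21}$$

The case $b=0$ describes the zero-thickness scatterers of Refs. [3,4]. Using $\int_v^1\sqrt{1-u^2}\,du\ge\pi/4-v$ in Eq. (18), we find
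$$C_N\ge\sup_{\xi\ge0}\Big[\frac{\pi\sqrt{a\xi}}{2r}-\xi\Big(N+\frac{a}{r^2T}\Big)\Big]=\frac{\pi^2a}{16r^2\,(N+a/r^2T)} .$$
Therefore
$$\frac{g_c}{\kappa}\le\frac8\pi\,\frac{kxr^2}{a}\sqrt{N+\frac{a}{r^2T}} . \tag{22}$$
This also holds for $b>0$, since $b$ only adds loss.

### D. Arrays that reach the limits

We now show that Eqs. (19), (11) and (22) are asymptotically sharp.

*Optimal envelope.* For a positive function $U$ on an interval of length $\ell$, with end values $U_\pm$, define
$$\mathcal L[U]=\tau(U_-^2+U_+^2)+\int(U'^2+U^2)\,ds,\qquad\mathcal S[U]=\int U^2U'^2\,ds .$$
For $\nu>0$, the ratio $f(v)/v$ decreases from $\infty$ to $0$ on $(0,1)$. The minimizer in Eq. (20) is therefore the unique root of $f(v)=\tau v$. For $\nu=0$ and $\tau<1$ it is $v=\sqrt{1-\tau^2}$. Let $U$ be the even function that falls from $U(0)=1$ to $U_\pm=v$ according to
$$|U'|=\sqrt{\frac{U^2+\nu}{1-U^2}} . \tag{23}$$
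Its length is $\ell(\nu)=2\int_v^1(1-u^2)f^{-1}du$, and $\int U'^2ds$ is finite.

The function $\ell(\nu)$ is continuous and tends to zero as $\nu\to\infty$. As $\nu\to0$ it diverges if $\tau\ge1$, and tends to the finite value $\ell(0)$ if $\tau<1$. For any $X>0$ we can thus choose either $\nu>0$ with $\ell=X$, or $\nu=0$ with $\ell\le X$. In both cases $v>0$ and $\nu\ell=\nu X$.

Equation (23) gives $(1-U^2)U'^2+U^2+\nu=2|U'|f(U)$, and so
$$\mathcal L-\mathcal S=G(\nu)-\nu X\equiv H_0\le H .$$
Next we integrate the identity
$$\frac{d(uf)}{du}=2f-\frac{\nu(1-u^2)}{f}-\frac{u^2(u^2+\nu)}{f}$$
from $v$ to $1$. Since $vf(v)=\tau v^2$ and $\mathcal S=2\int_v^1u^2(u^2+\nu)f^{-1}du$, the result is $\mathcal S=H_0$. Hence $\mathcal L=2H_0$ and
$$\frac{2\sqrt{\mathcal S}}{\mathcal L}=\frac1{\sqrt{H_0}}\ge\frac1{\sqrt H}. \tag{24}$$
The slope of $U$ is infinite at the center. We replace $U$ by the Lipschitz function $\min(U,1-\varepsilon)$, which changes $\mathcal L$ and $\mathcal S$ arbitrarily little as $\varepsilon\to0$.

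*Realization by membranes.* Let $U\ge v_0>0$ have Lipschitz constant $K$. Sample it at equally spaced points $s_j$ with step $\Delta s$, and set $I_j=U(s_j)^2$. Then
$$\chi_j\equiv\frac{|\Delta I_j|}{2rM_j}\le\frac{K\Delta s}{rv_0}.$$
If $\chi_j\le1$, Eq. (2) has a real solution with $|e_j|\le|o_j|$, and it satisfies
$$e_j^2=\frac{M_j}2\Big(1-\sqrt{1-\chi_j^2}\Big)\le(1+\chi_j^2)\frac{M_j\chi_j^2}{4}\le(1+\chi_j^2)\frac{\Delta u^2}{4r^2},\qquad o_j^2\le M_j . \tag{25}$$
Equation (3) turns this sequence into an actual array.

Let $\delta\to0$ at fixed $X$ and $\tau$, with $r$ arbitrary, so that $N\to\infty$. Use $\lfloor N\ell/X\rfloor\le N$ membranes. Then $\Delta s=2r\delta\,[1+o(1)]$ and $\chi_j=O(\delta)$. Both $a\Delta s/4r^2$ and $b/\Delta s$ equal $\bar p\,[1+o(1)]$. Furthermore,
$$\sum_j\Delta u^2\le\Delta s\int U'^2ds,\qquad \Delta s\sum_jM_j\to\int U^2ds,\qquad \frac1{\Delta s}\sum_j\Delta I_j^2\to4\mathcal S[U].$$
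It follows that $\Lambda\le\bar p\,(\mathcal L[U]+o(1))$ and $\bar S=\bar p\,(\mathcal S[U]+o(1))$. Letting $\varepsilon\to0$ afterwards and using Eq. (24), we conclude that **the supremum of $g_c/\kappa$ over arrays of at most $N$ membranes, divided by the right-hand side of Eq. (19), tends to one.**

*Unrestricted number of membranes.* Since $\bar p/p_*\to1$, Eq. (21) with $X\to\infty$ shows that Eq. (11) is sharp as $\delta\to0$ at any fixed $p/p_*$.

This holds uniformly for $p\ge p_*$. Take an array designed for $p=p_*$, and add tails with $e/o=\pm\delta$ in which the intensity decays toward the mirrors. Each added membrane absorbs exactly $p_*|\Delta I_j|$. A tail therefore absorbs no more than the mirror term it replaces. A long tail makes the actual mirror loss negligible, and it can only increase $\sum_j\Delta I_j^2$.

For $\nu=0$, Eq. (23) integrates to
$$|s|={\rm arcosh}(1/U)-\sqrt{1-U^2},\qquad s\simeq2r\delta\,(j-N/2), \tag{26}$$
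which is a tractrix. Away from its cusp, the optimal membranes have $|e/o|\simeq\delta/\sqrt{1-U^2}$. They sit close to the nodes in the wings and move away from them toward the center.

For comparison, a periodic array at a band-edge transmission point has a sinusoidal envelope [4]. The choice $U=\sin(\pi s/X)$ gives its best ratio $\sqrt{\mathcal S}/\mathcal L=0.227$ at $X=\pi/\sqrt3$. The tractrix gives $\sqrt3/4=0.433$. The sinusoid thus has the optimal scaling with $\delta$, but reaches only 53% of the limit.

*Zero-thickness scatterers.* Let $b=0$ and $N\to\infty$ at fixed $r$, $a$ and $T$. Take $U$ on $[0,1]$ with $U(0)=U(1)=0$, $U(1/2)=1$ and $|U'|\sqrt{1-U^2}=\pi/2$. Then $\int U'^2ds=\pi^2/2$ and $\mathcal S=\pi^2/4$.

Sample $\min(U,1-\varepsilon)+N^{-3/4}$ with step $1/N$. We have $\chi_j=O(N^{-1/4})$, and the mirror term $O(N^{-3/2})$ is negligible on the scale $1/N$. As $N\to\infty$ and then $\varepsilon\to0$, Eq. (25) gives
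$$\Lambda\le\frac{\pi^2a}{8r^2N}\,[1+o(1)],\qquad\sum_je_j^2o_j^2=\frac{\pi^2}{16r^2N}\,[1+o(1)].$$
Hence Eq. (22) is attained to leading order. In this model the optimum grows as $\sqrt N$ without bound. A limit independent of $N$ arises only from the absorption $b$ that remains at a node.

### E. Homogeneous dielectric membranes

Consider a slab of thickness $d$ and permittivity $n^2+i\epsilon''$, with $n>1$. Put $\beta=nkd$ and ${\rm sinc}\,\beta=\sin\beta/\beta$. Inside the slab, the even and odd solutions are, up to sign, $\cos(nky)/\sqrt{P_e}$ and $\sin(nky)/\sqrt{P_o}$, where
$$P_e=\cos^2\tfrac\beta2+n^2\sin^2\tfrac\beta2,\qquad P_o=\sin^2\tfrac\beta2+n^2\cos^2\tfrac\beta2 .$$
The slab contributes $2k\epsilon''\int E^2dz$ to $\Lambda$, so
$$r=\frac{(n^2-1)|\sin\beta|}{2\sqrt{P_eP_o}},\qquad a=kd\epsilon''\,\frac{1+{\rm sinc}\,\beta}{P_e},\qquad b=kd\epsilon''\,\frac{1-{\rm sinc}\,\beta}{P_o}. \tag{27}$$
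For $kd\to0$ we have $r\simeq(n^2-1)kd/2$, $a\simeq2kd\epsilon''$ and $\delta\simeq kd/\sqrt{12}$.

Two inequalities hold at every thickness. For the first, write $\sin^2\beta=\beta^2\,{\rm sinc}^2(\beta/2)\cos^2(\beta/2)$. Applying the Cauchy–Schwarz inequality to the mean of $\cos(nky)$ over the slab gives ${\rm sinc}^2(\beta/2)\le(1+{\rm sinc}\,\beta)/2$. Also $n^2\cos^2(\beta/2)\le P_o$. Therefore
$$\frac{r^2}{a}\le\frac{(n^2-1)^2kd}{8\epsilon''}. \tag{28}$$
For the second, note that $\sin^{-2}\beta-\beta^{-2}\ge1/3$. For $\beta<\pi$ this follows from its Taylor series $1/3+\beta^2/15+\dots$, which has positive coefficients. For $\beta>\pi$ the left side exceeds $1-\pi^{-2}$. Thus
$$\frac{\sqrt{ab}}{2r}=\frac{kd\epsilon''}{n^2-1}\sqrt{\frac1{\sin^2\beta}-\frac1{\beta^2}}\ \ge\ \frac{kd\epsilon''}{\sqrt3\,(n^2-1)} . \tag{29}$$

Now allow each membrane its own thickness $d_j\ge d$. With mass proportional to thickness and a common mechanical frequency, $x_j^2=x^2d/d_j$. Equations (28) and (29) then verify Eq. (10) with
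$$B=\frac{x^2(n^2-1)^2kd}{8\epsilon''},\qquad p_*=\frac{kd\epsilon''}{\sqrt3\,(n^2-1)} .$$
If both mirrors have $T\ge2p_*$, **every such array, whatever the number, thicknesses and positions of its membranes, obeys**
$$\boxed{\ \frac{g_c}{\kappa}\le\Big(\frac{27}{64}\Big)^{1/4}\frac{(n^2-1)^{3/2}}{\epsilon''}\,kx\ } \tag{30}$$
For better mirrors, Eq. (11) applies with the same $B$ and $p_*$.

Equations (28) and (29) become equalities as $d\to0$, so by Sec. III D the constant in Eq. (30) is the best possible. In this limit the optimum exceeds Eq. (16) by the factor $(3\sqrt3/2kd)^{1/2}\simeq1.61/\sqrt{kd}$.

As an illustration, take $n=2$, $\epsilon''=4\times10^{-5}$, $d=50$ nm and $\lambda=1064$ nm. Take $T=5.2\times10^{-5}$, which corresponds to the finesse $6\times10^4$ considered in Ref. [5]. Then $r=0.385$, $a=1.83\times10^{-5}$ and $\delta=0.099$. Direct evaluation of the closed formulas gives the following values.

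| Configuration | Eq. | $g/\kappa$ in units of $10^4kx$ |
|---|---|---|
| Two membranes, best relative mode | (9) | 2.3 |
| Configuration of Ref. [11], best over $N$ | (16) | 3.7 |
| $N=10$, $\theta=0.5$ | (15) | 5.6 |
| $N=20$, $\theta=0.3$ | (15) | 7.7 |
| $N=40$, $\theta=0.2$ | (15) | 9.0 |
| $N\to\infty$, $\theta=\sqrt3\,\delta$ | (15) | 9.3 |
| Upper limit for all arrays | (14) | 10.2 |

Ten membranes already outperform an infinite array in the configuration of Ref. [11]. On the other hand, for $kx\simeq4\times10^{-8}$, which is the scale of the parameters in Ref. [5], no array of these slabs reaches $g_c/\kappa=5\times10^{-3}$.

## IV. Conclusions

We have optimized $g/\kappa$ over all arrangements of absorbing membranes in a cavity. For a prescribed mechanical mode the maximum is given exactly by Eqs. (7) and (8), and for the relative motion of two membranes by Eq. (9). For the collective coupling, Eqs. (11) and (19) hold at every reflectivity and are attained as $\delta\to0$. They improve on the configuration of Ref. [11] by a factor that diverges for thin membranes. Equation (30) gives the corresponding sharp limit for a dielectric material, and hence a necessary condition for strong single-photon coupling.

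At finite $\delta$ we have bracketed the collective optimum, through Eqs. (14) and (17), but have not found it in closed form. Our results assume one-dimensional propagation and weak loss. A membrane loss that does not depend on position can be included by adding the same constant to $a$ and $b$, which raises $\delta$ and reduces the gain. Finally, working near the nodes raises $g_c/\kappa$ at the cost of a smaller $g_c$. Other figures of merit, such as the cooperativity, therefore require a separate optimization.
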